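\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Size}{\mathrm{Size}}
\newcommand{\Over}{\mathrm{Over}}

\title{The Bai--Perron Sequential Test Does Not Control Its Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:}
The test of $\ell$ against $\ell+1$ breaks due to Bai and Perron is a standard way to choose the number of structural breaks in a time series. Its critical values are derived for breaks so large that their dates can be treated as known. This leaves open whether the level is maintained uniformly over the sizes of the breaks. We show that it is not, even for independent Gaussian errors and break dates estimated by global least squares. With one true break and any fixed trimming, the ratio of the asymptotic size to the nominal level tends to infinity as the level tends to zero. At every fixed level, the asymptotic size can be arbitrarily close to one when there are many breaks. The associated estimator of the number of breaks can also overestimate with more than the nominal probability, at every level. These results follow from an explicit tail bound, in which each estimated break date multiplies the rejection probability of the adjacent segments by a computable factor.

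\section{INTRODUCTION}

Structural break analysis divides a time series into regimes within which the parameters are constant. For a given number of breaks, the dates can be estimated by least squares. The number itself is often chosen by the sequential procedure of \citet{BP98,BP03}. Having fitted $\ell$ breaks, one searches the $\ell+1$ fitted segments for a further break, and continues until no significant break is found.

The critical values rest on a limit theorem in which the true breaks remain fixed as the sample grows. In that limit, estimation of the dates has no effect, and the fitted segments behave as independent samples without breaks. However, the null hypothesis places no lower bound on the size of a break. The size of the test is its largest rejection probability over the whole null hypothesis, and the limit theorem does not determine it. To our knowledge, whether this size equals the nominal level has not been settled. One might expect it to, since a global fit has already removed as much variation as any $\ell$ breaks can.

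In this paper, we answer the question in the negative. A least squares break date is placed where the nearby observations best separate two regimes. The observations just inside a fitted segment are therefore biased away from the level of its neighbor. We compute the effect of this bias on the tail of the statistic, and show that it does not cancel between the two directions of the test. With a single break, the inflation is unbounded as the level decreases. With many breaks, the rejection probability can approach one at any fixed level.

Several authors have studied small breaks in other problems. The limit of a least squares break date as the maximizer of a two-sided Brownian motion with drift appears in \citet{Picard85}, \citet{Yao87} and \citet{Bai97}. \citet{EM07} showed that confidence intervals based on this limit can undercover when the break is small. These works concern the date of a break rather than a test for a further one. Our proof combines the same local limit with the approach of \citet{Pickands69} to Gaussian extremes.

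Other methods are designed to avoid the difficulty. \citet{FMS14} and \citet{Fryz24} bound the probability of overestimating the number of breaks by multiscale arguments, while \citet{JFW22} condition on the selection of a break. These methods use different statistics and do not determine the size of the Bai--Perron test.

Section~\ref{background} defines the test and its error rates. Section~\ref{methodology} introduces a Brownian limit and the factors describing the selection effect. The main results are stated in Section~\ref{theory}, and their scope is discussed in Section~\ref{discussion}.

\section{BREAKS AND SIGNIFICANCE}
\label{background}

Since the results are negative, it suffices to consider the simplest case of the Bai--Perron model. We describe first the fit and then the test.

\subsection{Least Squares Segmentation}

Let $y_t=f_t+e_t$ for $t=1,\ldots,N$, where the $e_t$ are independent standard Gaussian variables and $f$ is piecewise constant. A \emph{partition} $P$ is a set of break dates, and $S(P)$ is the residual sum of squares after fitting a mean to each segment. A partition is \emph{admissible} if every segment has at least $h$ observations. As usual, $h/N\to\eps>0$. Let $\widehat P_\ell$ minimize $S$ over the admissible partitions with $\ell$ breaks, and let $\mathcal F_m$ be the set of signals $f$ having exactly $m$ breaks, at admissible dates. We always assume $(m+1)\eps<1$.

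\subsection{The Sequential Test}

Fix a trimming fraction $\eta\in(0,1/2)$. A date $\tau$ is \emph{central} in the segment $(a,b]$ if
\[
a+\eta(b-a)\le\tau\le b-\eta(b-a).
\]
With known variance, the statistic of \citet{BP98} for $\ell$ against $\ell+1$ breaks is
\[
F_\ell=\max\big\{S(\widehat P_\ell)-S(\widehat P_\ell\cup\{\tau\}):\ \tau\text{ is central in a segment of }\widehat P_\ell\big\}.
\]
Let $G$ be the distribution function of $\max_{\eta\le u\le1-\eta}\beta(u)^2/\{u(1-u)\}$, where $\beta$ is a Brownian bridge. At nominal level $\alpha$, the test rejects when $F_\ell>x_\ell$, where
\[
G(x_\ell)^{\ell+1}=1-\alpha .
\]
Bai and Perron showed that the rejection probability tends to $\alpha$ when there are $\ell$ breaks of fixed sizes. The number of breaks is estimated by the first $\ell$ at which the test does not reject.

We study the asymptotic size of the test and the largest probability of overestimation:
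\begin{align*}
\Size_m(\alpha)&=\liminf_{N\to\infty}\ \sup_{f\in\mathcal F_m}\Pr(F_m>x_m),\\
\Over_m(\alpha)&=\liminf_{N\to\infty}\ \sup_{f\in\mathcal F_m}\Pr(F_\ell>x_\ell\text{ for }\ell=0,\ldots,m).
\end{align*}
Both also depend on $\eta$ and $\eps$. Uniform validity would require them to be at most $\alpha$.

\section{METHODOLOGY}
\label{methodology}

The analysis has two parts. We first pass to continuous time, with breaks of order $N^{-1/2}$. We then describe the noise paths which cause rejections, together with their effect on the estimated dates.

\subsection{Brownian Limit}

A partition of $[0,1]$ is admissible if its segments have length at least $\eps$. For $w\in C[0,1]$, define
\[
V(P;w)=\sum_{(a,b]\text{ a segment of }P}\frac{\{w(b)-w(a)\}^2}{b-a}.
\]
Least squares maximizes $V$. For $a<\tau<b$, let
\[
v_{a,\tau,b}=-\sqrt{\frac{b-\tau}{(b-a)(\tau-a)}}\;\mathbf 1_{(a,\tau]}
+\sqrt{\frac{\tau-a}{(b-a)(b-\tau)}}\;\mathbf 1_{(\tau,b]} .
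\]
This function has mean zero and unit $L^2$ norm. We call $\int v_{a,\tau,b}\,dw$ a \emph{contrast}. Its square is the increase in $V$ from splitting $(a,b]$ at $\tau$.

Let $F_\ell(w)$ be the largest squared central contrast in the best admissible partition with $\ell$ breaks. If several partitions are best, take the smallest resulting value. Note that $F_\ell(cw)=c^2F_\ell(w)$. For a step function $g$, write $Ig(t)=\int_0^tg$, and let $W$ be a standard Brownian motion.

Throughout, $g$ has breaks $t_1<\cdots<t_m$, with $t_0=0$ and $t_{m+1}=1$. Its $j$th segment has level $g_j$ and length $L_j=t_j-t_{j-1}$. We assume
\begin{equation}\label{eq:lengths}
L_1,L_{m+1}\ge\eps,\qquad L_j>\eps\quad\text{for }2\le j\le m .
\end{equation}

\begin{proposition}\label{prop:limit}
For $\ell\le m$, the function $F_\ell$ is lower semicontinuous on $C[0,1]$. Moreover, for every $c>0$ there are signals in $\mathcal F_m$ with levels $cg_j/\sqrt N$ whose statistics, on a suitable probability space, satisfy
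\[
\liminf_{N\to\infty}F_\ell\ge F_\ell(c\,Ig+W),\qquad \ell=0,\ldots,m,
\]
almost surely.
\end{proposition}

By Fatou's lemma, lower bounds on rejection probabilities for $Y=c\,Ig+W$ therefore carry over to $\Size_m$ and $\Over_m$. We will take $c=\sqrt{x_m}$, so that the breaks are on the scale of the critical value.

\subsection{Boundary Factors}

For a segment $j$, a sign $s=\pm1$ and a position $u\in[\eta,1-\eta]$, put
\[
z_{j,s,u}=s\,v_{t_{j-1},\,t_{j-1}+uL_j,\,t_j}.
\]
Its values at the left and right ends of the segment are
\[
z^-=-s\sqrt{\frac{1-u}{uL_j}},\qquad z^+=s\sqrt{\frac{u}{(1-u)L_j}} .
\]
At each end which is a true break, define
\[
r^-=\frac{z^-}{g_j-g_{j-1}},\qquad r^+=\frac{z^+}{g_j-g_{j+1}} .
\]
Adding $z_{j,s,u}$ to $g$ multiplies the jump at that end by $1+r^\pm$. We call the pair $(j,s)$ \emph{stable} if two conditions hold for every $u\in[\eta,1-\eta]$: (C1) these ratios exceed $-1/2$, and (C2) the true partition is the unique maximizer of $V(\,\cdot\,;I(g+z_{j,s,u}))$ among admissible partitions with $m$ breaks.

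Under (\ref{eq:lengths}), each break can move slightly in either direction without losing admissibility, with two exceptions. If $L_1=\eps$, then $t_1$ can only move right. If $L_{m+1}=\eps$, then $t_m$ can only move left. To an end of segment $j$ with ratio $r$, we assign the \emph{boundary factor}
\begin{equation}\label{eq:k}
k=\begin{cases}
K(r):=\dfrac{(2r+1)(r+2)}{2(r+1)}&\text{if the end can move in both directions},\\[8pt]
1+2r&\text{if it can only move into segment }j,\\
1&\text{if it can only move outward, or is }0\text{ or }1.
\end{cases}
\end{equation}
Write $k^-_{j,s}(u)$ and $k^+_{j,s}(u)$ for the factors at the two ends. As a break becomes very large, $r\to0$ and its factor tends to one, in agreement with the usual theory.

\section{THEORETICAL DEVELOPMENT}
\label{theory}

We first bound the tail of the statistic for a general signal. We then apply the bound to the test, and finally to the estimated number of breaks. Proofs are given in the Appendix.

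Let $\nu$ be the probability measure on $[\eta,1-\eta]$ with density proportional to $1/\{u(1-u)\}$.

\begin{theorem}\label{thm:tail}
Suppose $g$ satisfies (\ref{eq:lengths}), and let $\mathcal S$ be a collection of stable pairs. Let $\mathcal O\subseteq C[0,1]$ be an open set containing $I(g+z_{j,s,u})$ for all $(j,s)\in\mathcal S$ and $u\in[\eta,1-\eta]$. Then, with $Y=c\,Ig+W$,
\[
\liminf_{c\to\infty}\frac{\Pr\{F_m(Y)>c^2,\ Y/c\in\mathcal O\}}{1-G(c^2)^{m+1}}
\ \ge\ \Theta:=\frac1{2(m+1)}\sum_{(j,s)\in\mathcal S}\int k^-_{j,s}\,k^+_{j,s}\,d\nu .
\]
\end{theorem}

The denominator is the nominal level, so any signal with $\Theta>1$ refutes uniform validity. The factor $K(r)$ grows linearly in $r$. Thus $\Theta$ is large if a very small break can satisfy (C2), and this happens when the break lies close to the earliest admissible date.

\begin{theorem}\label{thm:size}
Let $\eta\in(0,1/2)$.
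\begin{enumerate}
\item[(a)] For every $\eps\in(0,1/2)$, $\Size_1(\alpha)/\alpha\to\infty$ as $\alpha\to0$.
\item[(b)] Let $m=2M-1$ and $\eps=2/(5M)$. For every $\alpha\in(0,1)$, $\Size_m(\alpha)\to1$ as $M\to\infty$.
\end{enumerate}
\end{theorem}

Part (a) includes the customary choice $\eta=\eps=0.15$. In part (b), the shortest admissible segment is $80\%$ of the average segment length, so the failure does not come from fitting very short regimes.

The small breaks used for Theorem~\ref{thm:size} are typically not significant themselves, and the sequential procedure may stop before it reaches $F_m$. The next result shows that early stopping does not restore the nominal error rate.

\begin{theorem}\label{thm:over}
Let $\eta\in(0,1/2)$.
\begin{enumerate}
\item[(a)] For every $m\ge2$ and $\eps<1/(m+1)$,
\[
\liminf_{\alpha\to0}\frac{\Over_m(\alpha)}{\alpha}\ge\frac{(m-1)K_0^2+2K_0}{2(m+1)}>1,
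\qquad K_0=\sqrt2+\tfrac12 .
\]
\item[(b)] Let $m=3M-1$ and $\eps=2/(7M)$. There is a constant $\theta>1$, depending only on $\eta$, such that for every $\alpha\in(0,1)$,
\[
\liminf_{M\to\infty}\Over_m(\alpha)\ge1-(1-\alpha)^\theta>\alpha .
\]
\end{enumerate}
\end{theorem}

The signal in part (a) is a staircase with equal steps at equally spaced dates. The bound exceeds $1.24$ for two breaks and $1.54$ for five, and its limit as $m$ grows exceeds $1.83$.

\section{DISCUSSION}
\label{discussion}

The Bai--Perron critical values are correct for fixed breaks, but not uniformly over the null hypothesis. The failure requires no serial correlation, heteroskedasticity or greedy fitting. Nor does estimating the variance remove it. Indeed, $S(\widehat P_m)\le\sum_te_t^2$ under the null, so the estimate $S(\widehat P_m)/N$ is at most $1+o_P(1)$ uniformly, and Theorem~\ref{thm:size} also holds when $F_m$ is divided by it.

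The results are lower bounds, and they have two limitations. First, they concern either small levels or many breaks. They do not determine the size at $\alpha=0.05$ with one or two breaks. Second, they use the definition in \citet{BP98}, where trimming is relative to each fitted segment. An implementation may also require $h$ observations on both sides of the additional break. Theorem~\ref{thm:over}(a) still applies to that version when $\eps<\eta/(m+1)$, because all the splits used in its proof then meet the requirement. The other constructions use shorter pieces and do not apply to it.

It remains to find matching upper bounds and the smallest uniformly valid critical values. Where a uniform bound on overestimation is required, the multiscale methods cited in the Introduction provide one.

\section*{APPENDIX: PROOFS}

We use four standard results. Here $\phi$ is the standard Gaussian density.
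\begin{enumerate}
\item[(R1)] A continuous centered Gaussian process $Z$ with covariance $e^{-|t-t'|}$ satisfies $\Pr(\max_{[0,T]}Z>c)\sim Tc\phi(c)$ as $c\to\infty$, for each $T>0$ \citep{Pickands69,LLR83}.
\item[(R2)] An almost surely bounded centered Gaussian process with variances at most $\sigma^2$ satisfies $\Pr(\sup Z\ge c)\le\exp\{-(1+o(1))c^2/(2\sigma^2)\}$. This follows from the Borell--TIS inequality \citep{AT07}.
\item[(R3)] For closed $\mathcal A\subseteq C[0,1]$, Schilder's theorem \citep{DZ98} gives
\[
\limsup_{c\to\infty}c^{-2}\log\Pr(W/c\in\mathcal A)\le-\tfrac12\inf\{\|\psi\|_2^2:I\psi\in\mathcal A\}.
\]
\item[(R4)] Brownian motion with drift $-a<0$ has an almost surely unique maximizer $\tau$ on $[0,\infty)$, and its maximum is exponential with rate $2a$. Given that the maximum equals $y$, $\tau$ is distributed as the hitting time of $y$ under drift $+a$ \citep{Williams74}. Hence the conditional mean of $e^{\lambda\tau}$ is $\exp\{y(a-\sqrt{a^2-2\lambda})\}$ for $2\lambda<a^2$.
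\end{enumerate}

\subsection*{Proof of Proposition~\ref{prop:limit}}

The admissible partitions with $\ell$ breaks form a compact set. Both $V(P;w)$ and the largest squared central contrast of $P$ are jointly continuous in $(P,w)$. If $w_n\to w$, every limit point of best partitions for $w_n$ is therefore best for $w$. This gives lower semicontinuity.

By (\ref{eq:lengths}), we can choose admissible dates $T_j$ with $T_j/N\to t_j$. Take the signal with these dates and the stated levels, and set $e_t=\sqrt N\{W(t/N)-W((t-1)/N)\}$. The linear interpolation $Y_N$ of $Y_N(t/N)=N^{-1/2}\sum_{i\le t}y_i$ converges uniformly to $Y=c\,Ig+W$, and
\[
S(P)=\sum_ty_t^2-V(P/N;Y_N).
\]
Since $(\ell+1)\eps<1$, the rescaled sets of discrete admissible partitions converge to the continuous set in Hausdorff distance. Thus every limit point of $\widehat P_\ell/N$ is best for $Y$. The central dates become dense in the central part of each segment, and the claim follows.\qed

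\subsection*{Proof of Theorem~\ref{thm:tail}}

We first identify the boundary factors.

\begin{lemma}\label{lem:factor}
Let $r>-1/2$ and $a=r+1/2$. For a standard two-sided Brownian motion $B$, define
\[
X_r(\tau)=B(\tau)-\tau/2\quad(\tau\ge0),\qquad X_r(\tau)=B(\tau)-a|\tau|\quad(\tau\le0).
\]
Let $\tau^*$ maximize $X_r$ over $\mathbb R$, $(-\infty,0]$ or $[0,\infty)$, and put
\[
D=rX_r(\tau^*)-\tfrac12r(1+r)\tau^* .
\]
Then $Ee^D$ equals $K(r)$, $1+2r$ or $1$, respectively.
\end{lemma}

\begin{proof}
Note that $r(1+r)=a^2-1/4$. The maximum on the right is exponential with rate $1$. Given that it equals $y$, (R4) shows that $e^D$, evaluated at the right maximizer, has mean $e^{ry}e^{y(1/2-a)}=1$. The maximum on the left is exponential with rate $2a$. Given that it equals $y$, the corresponding mean is $e^{ry}e^{y(a-1/2)}=e^{2ry}$.

The two half-lines thus give $1$ and $\int_0^\infty2ae^{-y}\,dy=1+2r$. The two sides are independent, so on $\mathbb R$,
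\[
Ee^D=\int_0^\infty e^{-y}(1-e^{-2ay})\,dy+\int_0^\infty2ae^{-y}(1-e^{-y})\,dy
=\frac{2a}{1+2a}+a=K(r).\qedhere
\]
\end{proof}

Fix $(j,s)\in\mathcal S$ and write $z_u=z_{j,s,u}$. Let $Z(u)=\int z_u\,dW$, let $Z^*$ be its maximum over $[\eta,1-\eta]$, and let $U$ be its least maximizer. Put $\pi(c)=\Pr(Z^*>c)$, which does not depend on $(j,s)$. For fixed $A>0$, define
\[
E_{j,s}=\{Z^*>c-A/c\},\qquad \xi=c(Z^*-c).
\]
In Steps 1--4, convergence in distribution and the symbols $o_P$ and $O_P$ refer to the conditional law given $E_{j,s}$, as $c\to\infty$.

\medskip\noindent\emph{Step 1: the position and height of the maximum.}
In the time scale $\frac12\log\{u/(1-u)\}$, the process $Z$ has the covariance in (R1). Hence, for each nondegenerate interval $J\subseteq[\eta,1-\eta]$ and each fixed $y$,
\begin{equation}\label{eq:pickands}
\Pr\Big(\max_JZ>c+y/c\Big)\sim\nu(J)\,e^{-y}\pi(c).
\end{equation}
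The left side bounds $\Pr(U\in J,\ \xi>y)$ from above. For $J=[\eta,u]$ and $J=[u,1-\eta]$, the two bounds sum asymptotically to $\Pr(\xi>y)$, so both are asymptotically attained. It follows that $\Pr(E_{j,s})\sim e^A\pi(c)$, and that $(U,\xi+A)$ converges to an independent pair with laws $\nu$ and standard exponential.

\medskip\noindent\emph{Step 2: the conditional path.}
For $\gamma>0$, let $\mathcal A$ consist of the paths $w$ such that, for some $u$,
\[
\int z_u\,dw\ge1-\gamma^2/4\quad\text{and}\quad\|w-Iz_u\|_\infty\ge\gamma .
\]
This set is closed. If $I\psi\in\mathcal A$, then for the corresponding $u$,
\[
\|\psi\|_2^2=\|\psi-z_u\|_2^2+2\langle\psi,z_u\rangle-1\ge1+\gamma^2/2 .
\]
By (R3), $\Pr(W/c\in\mathcal A)=o(\pi(c))$. Therefore
\begin{equation}\label{eq:path}
\|Y/c-I(g+z_U)\|_\infty=o_P(1).
\end{equation}
The paths $I(g+z_u)$ form a compact set, so $Y/c\in\mathcal O$ with probability tending to one. By (C2) and compactness, every best admissible partition with $m$ breaks converges to the true partition. Since $z_U$ has mean zero on each true segment, the fitted levels satisfy $\widehat g_i/c=g_i+o_P(1)$. These errors, and those below, are uniform over the best partitions.

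\medskip\noindent\emph{Step 3: the estimated dates.}
Choose $0<\rho<\eta\min_iL_i$ so small that moving each break by at most $\rho$ violates no length constraint which is strict at the true partition. Consider the intervals of length $\rho$ on either side of those ends of segment $j$ which are breaks. On each, write $W$ as its linear interpolation plus a Brownian bridge.

Every $z_u$ is constant on each of these intervals. The bridges are thus independent of the process $Z$ and of one another, also after conditioning on $E_{j,s}$. Enlarging the probability space, write each bridge as $B_0(t)-tB_0(\rho)/\rho$, with independent Brownian motions $B_0$ that are independent of $Z$. By (\ref{eq:path}), the increments of $W$ on each interval are then those of $B_0$ plus a linear function with slope $c\{z_U+o_P(1)\}$.

Consider the right end $t_j$, and put $\Delta=g_j-g_{j+1}$ and $r=r^+(U)$. With $t=t_j+\tau/(c^2\Delta^2)$, define
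\[
X(\tau)=c\Delta\Big\{Y(t)-Y(t_j)-c\,\frac{g_j+g_{j+1}}2\,(t-t_j)\Big\}.
\]
The preceding representation and Brownian scaling give
\[
X(\tau)=X_r(\tau)+o_P(1)|\tau|,\qquad|\tau|\le\rho c^2\Delta^2,
\]
with an error uniform in $\tau$. Here $X_r$ is built from a Brownian motion independent of $(U,\xi)$.

The quantity $V(P;Y)$ is the maximum over levels $\mu_i$ of
\[
\sum_i\big[2\mu_i\{Y(b_i)-Y(a_i)\}-\mu_i^2(b_i-a_i)\big],
\]
where $(a_i,b_i]$ are the segments of $P$. Holding the fitted levels and the other dates fixed, we see that $\widehat t_j$ maximizes
\[
(\widehat g_j-\widehat g_{j+1})\big\{Y(t)-t(\widehat g_j+\widehat g_{j+1})/2\big\}
\]
over admissible $t$. Thus, with probability tending to one, $\widehat\tau=c^2\Delta^2(\widehat t_j-t_j)$ maximizes $X(\tau)+o_P(1)\tau$ over the permitted part of $|\tau|\le\rho c^2\Delta^2$.

By (C1), both drifts of $X_r$ are negative and bounded away from zero, uniformly in $U$. Brownian motion grows sublinearly, so $\widehat\tau=O_P(1)$. The maximizer of $X_r$ is almost surely unique, and hence $(\widehat\tau,X(\widehat\tau))$ converges to $(\tau^*,X_r(\tau^*))$, jointly with $(U,\xi)$. Negative values of $\tau$ correspond to moving into segment $j$. Time reversal gives the same result at the left end, with $r^-$ and an independent Brownian motion.

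\medskip\noindent\emph{Step 4: the statistic.}
Split the $j$th fitted segment at $t_{j-1}+UL_j$. This point is central with probability tending to one, because $\nu$ has no atoms. Contrasts do not change if $cg_jt$ is subtracted from $Y(t)$, so assume $g_j=0$. The squared contrast is
\[
Q=\frac{S_1^2}{l_1}+\frac{S_2^2}{l_2}-\frac{(S_1+S_2)^2}{l_1+l_2},
\]
where $l_1,l_2$ are the lengths of the two pieces and $S_1,S_2$ are the increments of $Y$ on them. At the true ends, $Q=(Z^*)^2=c^2+2\xi+o_P(1)$. By (\ref{eq:path}), the three corresponding sample means are $cz^-+o_P(c)$, $cz^++o_P(c)$ and $o_P(c)$.

Moving the right end to $\widehat t_j$ changes $l_2$ and $S_2$ by
\[
d_l=\frac{\widehat\tau}{c^2\Delta^2}=O_P(c^{-2}),\qquad
d_S=\frac{X(\widehat\tau)-\widehat\tau/2}{c\Delta}=O_P(c^{-1}).
\]
By Taylor expansion, $Q$ changes by
\[
2cz^+d_S-c^2(z^+)^2d_l+o_P(1)=2rX(\widehat\tau)-r(1+r)\widehat\tau+o_P(1).
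\]
The left end contributes in the same way. Consequently $(Q-c^2)/2$ converges to $\xi_\infty+D^-+D^+$. Here $\xi_\infty+A$ is standard exponential and independent of $(D^-,D^+)$. Given the limit of $U$, the variables $D^\pm$ are independent and distributed as in Lemma~\ref{lem:factor}, except that $D=0$ at an end equal to $0$ or $1$. By Step 1 and the portmanteau theorem,
\begin{equation}\label{eq:onepair}
\liminf_{c\to\infty}\frac{\Pr\big(E_{j,s}\cap\{F_m(Y)>c^2,\ Y/c\in\mathcal O\}\big)}{\pi(c)}
\ge E\min\{e^A,e^{D^-+D^+}\}.
\end{equation}
By Lemma~\ref{lem:factor}, the right side increases to $\int k^-_{j,s}k^+_{j,s}\,d\nu$ as $A\to\infty$.

\medskip\noindent\emph{Step 5: summing over pairs.}
For distinct pairs, the functions $z_{j,s,u}$ and $z_{j',s',u'}$ have nonpositive inner product. The integral of their sum against $dW$ has variance at most $2$, so (R2) gives
\[
\Pr(E_{j,s}\cap E_{j',s'})\le e^{-(1+o(1))c^2}=o(\pi(c)).
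\]
The same estimate shows that $1-G(c^2)^{m+1}\sim2(m+1)\pi(c)$. Summing (\ref{eq:onepair}) over $\mathcal S$ and letting $A\to\infty$ proves the theorem.\qed

\subsection*{Proof of Theorem~\ref{thm:size}}

(a) Fix $\kappa>0$ and take $g=\kappa\mathbf 1_{(0,t_1]}$, with $t_1$ slightly larger than $\eps$. We claim that $(1,+1)$ is stable. For $z=z_{1,+1,u}$,
\[
\sqrt\eta\le z^+\le(\eta\eps)^{-1/2},\qquad r^+=z^+/\kappa>0,
\]
so (C1) holds. Up to a constant, the criterion for a break at $t$ is $C(t)^2/\{t(1-t)\}$, where
\[
C(t)=I(g+z)(t)-t\,I(g+z)(1).
\]
For $t\ge t_1$, we have $C(t)=\kappa t_1(1-t)$, and the criterion is strictly decreasing. If $t_1-\eps<\eta\eps$, then for $\eps\le t<t_1$,
\[
C(t)=\kappa t(1-t_1)-z^+(t_1-t).
\]
When $t_1-\eps$ is small enough, this lies in $[0,\kappa t(1-t_1)]$ for every $u$. The criterion is then at most $\kappa^2(1-t_1)^2t/(1-t)$, which is less than its value at $t_1$. This proves (C2).

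Since $K(r)\ge1+r$ for $r\ge0$, Theorem~\ref{thm:tail} applies with $\mathcal O=C[0,1]$ and
\begin{equation}\label{eq:large}
\Theta\ge\tfrac14\big(1+\sqrt\eta/\kappa\big).
\end{equation}
Taking $c^2=x_1$ and using Proposition~\ref{prop:limit}, we obtain $\liminf_{\alpha\to0}\Size_1(\alpha)/\alpha\ge\Theta$. As $\kappa$ is arbitrary, (a) follows.

\medskip
(b) Let $g$ be the function in (a) for minimum length $2/5$, and put $c^2=x_m$. Divide the sample into $M$ consecutive blocks whose lengths differ by at most one. The ratio of $h$ to the block length tends to $2/5$. In each block place the signal of Proposition~\ref{prop:limit}, and subtract $bH$ from all levels in block $b$. For large $H$, the resulting signal belongs to $\mathcal F_m$.

Fix a large $N$ and let $H\to\infty$. If a partition contains all $M-1$ block boundaries, its residual sum of squares does not depend on $H$. Otherwise, this sum tends to infinity. Hence $\widehat P_m$ eventually contains all the boundaries. A block has room for at most one further break, so the remaining $M$ breaks are placed one in each block, at that block's own optimum. Thus $F_m$ eventually equals the maximum of the $M$ independent block statistics $F_1$.

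Let $p(c)=\Pr\{F_1(c\,Ig+W)>c^2\}$. Letting $N\to\infty$ gives
\[
\Size_m(\alpha)\ge1-\{1-p(c)\}^M .
\]
Since $G(c^2)^{2M}=1-\alpha$, we have $c\to\infty$ and $M\{1-G(c^2)^2\}\to-\log(1-\alpha)$ as $M\to\infty$. Theorem~\ref{thm:tail} now yields
\[
\liminf_{M\to\infty}\Size_m(\alpha)\ge1-(1-\alpha)^\Theta .
\]
By (\ref{eq:large}), the right side tends to one as $\kappa\to0$.\qed

\subsection*{Proof of Theorem~\ref{thm:over}}

We need an elementary and familiar property of least squares fits without a length constraint.

\begin{lemma}\label{lem:steps}
Let $\psi$ be a step function with at least $\ell$ breaks. Every maximizer of $V(\,\cdot\,;I\psi)$ over all partitions with at most $\ell$ breaks consists of $\ell$ breaks of $\psi$.
\end{lemma}

\begin{proof}
Maximizers exist by compactness, with empty segments contributing zero. A partition with fewer than $\ell$ breaks has a segment on which $\psi$ is not constant, and some split of that segment increases $V$. So a maximizer has $\ell$ breaks, none of which can be removed without loss.

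Suppose one of them, $t$, lies in an open interval on which $\psi$ is constant. Subtracting this constant from $\psi$ changes $V$ by an amount independent of the partition. The two terms involving $t$ then equal $A_1^2/(t-a)+A_2^2/(b-t)$, with $A_1,A_2$ locally constant. These are not both zero, as $t$ could otherwise be removed. The expression is therefore strictly convex in $t$, a contradiction.
\end{proof}

(a) Brownian scaling preserves $V$, the contrasts and the ratios $r^\pm$, so we may work on $[0,m+1]$. Take unit segments with levels $g_j=-\delta j$, where $\delta>\sqrt2$. Let $\mathcal S$ consist of all pairs $(j,+1)$. With $\omega=\sqrt{u/(1-u)}$, the ratios are $r^+=\omega/\delta$ and $r^-=1/(\omega\delta)$, so (C1) holds.

Fix $z=z_{j,+1,u}$. The breaks of $g+z$ are the $m$ true breaks and one further point $\tau_0$. We claim that, for $\ell\le m$, every best unconstrained partition $P$ for $g+z$ uses only true breaks. By Lemma~\ref{lem:steps}, it suffices to exclude $\tau_0\in P$. Note that $z$ does not affect the segment means of a partition made of true breaks. Also, splitting a union of $n\ge2$ true segments after the first of them increases $V$ by
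\[
\delta^2n(n-1)/4\ge\delta^2/2>1.
\]

Suppose $\tau_0\in P$, and let $J$ be the segment of $P\setminus\{\tau_0\}$ containing $\tau_0$. If $J$ is a single true segment, removing $\tau_0$ decreases $V$ by exactly $1$. Some other segment is a union of at least two true segments, and splitting it gains more than $1$. This is a contradiction.

If instead $J$ contains at least two true segments, let $d>1$ be the largest absolute contrast of $g$ on $J$ at a true break. By Lemma~\ref{lem:steps} and monotonicity, the contrast of $g$ at $\tau_0$ lies in $[-d,0)$. The contrast of $z$ there lies in $(0,1]$. Their sum has absolute value less than $d$, so moving $\tau_0$ to a true break increases $V$. This proves the claim.

Partitions made of true breaks are admissible, so the constrained and unconstrained maximizers coincide. For $\ell=m$, this gives (C2). For $\ell<m$, each maximizer has a segment comprising $n\ge2$ true segments. Its midpoint is central, and the contrast of $g$ there has absolute value $\delta\lfloor n^2/4\rfloor/\sqrt n$. The contrast of $z$ is zero for even $n$, and at most $1/\sqrt n$ in absolute value for odd $n$. The absolute contrast of $g+z$ is thus at least
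\[
\min\big\{\delta/\sqrt2,\ (2\delta-1)/\sqrt3\big\}>1.
\]
We may therefore apply Theorem~\ref{thm:tail} with the open set
\[
\mathcal O=\{w:F_\ell(w)>1\text{ for all }\ell<m\}.
\]
Taking $c^2=x_m\ge x_\ell$ gives $\liminf_{\alpha\to0}\Over_m(\alpha)/\alpha\ge\Theta$.

It remains to bound $\Theta$. The function $x\mapsto\log K(e^x)$ is convex, since its second derivative at $r=e^x$ is
\[
\frac{2r}{(2r+1)^2}+\frac{2r}{(r+2)^2}-\frac r{(r+1)^2}\ge\frac{4r}{(2r+2)^2}-\frac r{(r+1)^2}=0 .
\]
Under $\nu$, $\log\omega$ has mean zero. By Jensen's inequality, the integral in $\Theta$ is at least $K(1/\delta)^2$ for each of the $m-1$ interior segments, and at least $K(1/\delta)$ for each end segment. Letting $\delta\downarrow\sqrt2$ proves (a), because $K(1/\sqrt2)=K_0$.

\medskip
(b) First consider a single block $[0,1]$ with minimum length $2/7$. Let $g=\kappa g_0$, where $g_0$ has levels $1,0,-1$ on segments of lengths $2/7,3/7,2/7$. An admissible partition with two breaks has the form $\{2/7+p,\ 5/7-q\}$, with $p,q\ge0$ and $p+q\le1/7$. Relative to the true partition, it decreases $V(\,\cdot\,;Ig)$ by
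\[
\kappa^2\Big(\frac{2p}{2+7p}+\frac{2q}{2+7q}\Big)\ge\tfrac23\kappa^2(p+q).
\]
The functions $z_{j,s,u}$ are uniformly bounded, and $V$ is quadratic in the signal. Adding one of them therefore changes this difference by $O((\kappa+1)(p+q))$, with a constant depending only on $\eta$. Also, $r^\pm=O(1/\kappa)$. Hence all six pairs are stable for large $\kappa$.

Both breaks can only move into the middle segment. By (\ref{eq:k}), all factors of the outer segments equal one. For the middle segment, both ratios change sign with $s$, and $r^-r^+=7/(3\kappa^2)$. Summing $(1+2r^-)(1+2r^+)$ over the two signs gives $2+8r^-r^+$, so
\[
\Theta=1+\frac{28}{9\kappa^2}.
\]

Every admissible partition with at most one break has a segment on which $g_0$ is monotone and not constant. Its midpoint contrast is nonzero. By compactness, the largest absolute midpoint contrast of $g_0$ is at least some $d_0>0$ for all such partitions. Fix $\kappa\ge3/d_0$ large enough for stability, and put $\theta=\Theta$. Let $R$ be the largest absolute midpoint contrast of $W$ over intervals of length at least $2/7$. If $R<2c$, then both $F_0(Y)$ and $F_1(Y)$ exceed $c^2$. By (R2),
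\begin{equation}\label{eq:early}
p_0(c):=\Pr\big[\min\{F_0(Y),F_1(Y)\}\le c^2\big]\le e^{-(2+o(1))c^2}.
\end{equation}

Now join $M$ such blocks as in the proof of Theorem~\ref{thm:size}(b), with $c^2=x_m$, and let $H\to\infty$ for fixed large $N$. There are three cases.
\begin{itemize}
\item If $\ell<M-1$, some fitted segment contains a block boundary in its interior. The block offsets are monotone, so $F_\ell\to\infty$.
\item If $M-1\le\ell<m$, all boundaries are eventually fitted, and some block receives at most one further break. Then $F_\ell$ is at least the smaller of that block's statistics $F_0$ and $F_1$.
\item If $\ell=m$, every block receives exactly two breaks, since none has room for three. Then $F_m$ is the maximum of the independent block statistics $F_2$.
\end{itemize}
With $p(c)=\Pr\{F_2(Y)>c^2\}$, Proposition~\ref{prop:limit} gives
\[
\Over_m(\alpha)\ge1-\{1-p(c)\}^M-Mp_0(c).
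\]
As $M\to\infty$, we have $M\{1-G(c^2)^3\}\to-\log(1-\alpha)$ and $c^2\sim2\log M$. The last term vanishes by (\ref{eq:early}), and Theorem~\ref{thm:tail} bounds the limit inferior of the remaining terms below by $1-(1-\alpha)^\theta$.\qed

\end{document}
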